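\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\sky}{\operatorname{sky}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\Large I/O-Efficient Dynamic Range Skyline Queries from Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of a theorem of
Kejlberg-Rasmussen, Tsakalidis and Tsichlas. For every $0\le\epsilon\le1$, a set
of $n$ planar points can be maintained with $\bigO(\log_{2B^\epsilon}n)$ worst
case I/Os per update, so that the $t$ skyline points of a 3-sided range that is
open at the top are found in $\bigO(\log_{2B^\epsilon}n+t/B^{1-\epsilon})$ worst
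case I/Os. The structure occupies $\bigO(n/B)$ blocks, matching the later
refinement of the theorem. The earlier proofs develop an external memory
catenable priority queue with attrition and make it confluently persistent. Ours
uses only a B-tree and stacks.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider a set $P$ of $n$ points in the plane that changes by insertions and
deletions. A point \emph{dominates} another if it lies both above it and to its
right, and the \emph{skyline} of a set consists of its undominated points. A
\emph{3-sided range skyline query} specifies a range
$[x_\ell,x_r]\times[y_b,+\infty)$ and asks for the skyline of the points of $P$
inside it. The size of the answer is denoted by $t$.

Costs are measured in the I/O model~\cite{AV88}. One I/O transfers a block of $B$
words between disk and main memory, computation in main memory is free, and space
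is counted in blocks. A point or a pointer takes $\bigO(1)$ words. Main memory is
only required to hold a sufficiently large constant number of blocks. Logarithms
and block counts inside $\bigO(\cdot)$ are understood to be at least $1$.

\paragraph{Previous Results}

Overmars and van Leeuwen~\cite{OL81} maintain a planar skyline in a search tree
on the $x$-coordinates, deriving the skyline of each node from those of its
children. Brodal and Tsakalidis~\cite{BT11} answer 3-sided queries on a pointer
machine in $\bigO(\log n+t)$ time, with $\bigO(\log n)$ update time and linear
space. They use a partially persistent form of Sundar's \emph{priority queue with
attrition}~\cite{S89}. In external memory their solution may spend an I/O on
every reported point.

Kejlberg-Rasmussen, Tsakalidis and Tsichlas~\cite[Theorem~4.1]{KTT12} obtain
$\bigO(\log_{2B^\epsilon}n+t/B^{1-\epsilon})$ query I/Os and
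$\bigO(\log_{2B^\epsilon}n)$ update I/Os in the worst case, with
$\bigO(n/B^{1-\epsilon})$ blocks. Their proof builds a \emph{catenable} priority
queue with attrition out of nested deques of buffers. It involves eight
invariants, a rebalancing procedure with many cases, a potential function, and a
lemma for catenating many queues without any I/O. The queues are then made
confluently persistent with the functional catenable deques of Kaplan and
Tarjan~\cite{KT99}. Together with Tao and Yoon, the same authors reduce the space
to $\bigO(n/B)$ blocks and replace $n$ by $n/B$ inside the
logarithms~\cite[Theorem~4]{KTTTY13}, again by means of catenable queues. We know
of no proof that avoids them.

\paragraph{Our Results}

We prove the main theorem of~\cite{KTT12}, in the stronger form
of~\cite{KTTTY13}, without catenating any queues. The only data structure that we
take from the literature is the B-tree.

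In Section~\ref{sec:lists} we maintain a skyline under the addition of single
points at its ends, using a constant number of stacks. Blocks play no part in
that section, because any program that runs on a constant number of stacks is
automatically I/O-efficient and persistent (Lemma~\ref{lem:stacks}).

In Section~\ref{sec:skyline} we show that adding single points is enough. Let
$b\approx B^{1-\epsilon}$. A node of the tree inherits the list of just one child,
the leftmost one that contributes at least $b$ points to its skyline. Each other
child is represented by at most $b$ points and a link, which a query follows when
it needs more. This choice of child guarantees that a query follows at most $t/b$
links.

Several ingredients are borrowed. Inheriting a persistent queue from one child,
with entries that stand for whole subtrees, is the idea of Brodal and
Tsakalidis~\cite{BT11}, and for $b=1$ our tree is essentially theirs. Keeping
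$\bigO(b)$ words per child in a node of degree $\Theta(B^\epsilon)$ comes
from~\cite{KTT12}. Letting a sorted prefix pay for an unprocessed suffix is due to
Sundar~\cite{S89}, and we enforce this by incremental rebuilding in the manner of
Hood and Melville~\cite{HM81} and Overmars~\cite{O83}. Our contribution is the
rule for choosing the child, the count of links that it yields, and the reduction
of everything else to stacks. The catenable queue and the space lower bound
of~\cite{KTT12} are separate results, which we neither use nor reprove.

\section{Preliminaries}\label{sec:prel}

\paragraph{Skylines of Sequences}

We assume distinct $x$-coordinates and distinct $y$-coordinates. This loses
nothing: ordering points horizontally by $(x,-y)$ and vertically by $(y,-x)$,
lexicographically, preserves strict dominance, and the orders $(x,y)$ and $(y,x)$
do the same for weak dominance. Query ranges remain 3-sided in these orders.

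From now on points are compared by height, so $p>q$ means that $p$ is higher than
$q$. Juxtaposition denotes concatenation of sequences. For a sequence $X$, let
$\sky(X)$ be the decreasing subsequence of those entries that are strictly higher
than all later entries. If $X$ lists a point set from left to right, then
$\sky(X)$ is its skyline. Two facts follow from the definition and are used
throughout.
\begin{itemize}
\item Deleting an entry that is not higher than some later entry leaves $\sky(X)$
  unchanged. In particular, $\sky(X\,\sky(Y)\,Z)=\sky(XYZ)$.
\item If $X$ and $Y$ are decreasing and $Y$ begins with $q$, then $\sky(XY)$ is
  the prefix of $X$ that lies above $q$, followed by $Y$.
\end{itemize}

\paragraph{B-Trees}

We use the standard $(a,2a)$-tree~\cite{HM82}, with $a\ge2$ and without parent
pointers. Its leaves hold between $B$ and $2B$ consecutive points, and its
internal nodes have between $a$ and $2a$ children. The root may have fewer points
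or children. The tree has $\bigO(n/B)$ nodes and height $\bigO(\log_a(n/B))$. An
update changes one leaf and restores balance by splitting and merging along the
search path. Hence on each level only $\bigO(1)$ nodes are created, are removed or
undergo a change in their subtree.

\paragraph{Persistent Stacks}

A \emph{stack operation} pushes an item, pops an item, inspects the top, empties a
stack, or assigns the value of one stack variable to another. Items take
$\bigO(1)$ words. We represent a stack by a \emph{handle}, which holds at most
$2B$ topmost items and a pointer to a linked list of \emph{pages} with the
remaining items. A page holds exactly $B$ items and is never modified. A handle
that has been saved therefore keeps representing the same stack, whatever is done
to copies of it. The next lemma is the folklore buffering argument.

\begin{lemma}\label{lem:stacks}
Any $k$ operations on $\bigO(1)$ stack variables, whose handles are in main memory,
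can be performed in $\bigO(1+k/B)$ worst case I/Os, creating $\bigO(1+k/B)$ pages.
\end{lemma}
\begin{proof}
Work in rounds of $B$ operations. Before a round, each handle with fewer than $B$
items reads in its first page, if it has one, and advances its pointer. An
assignment copies a handle, and any other operation empties a stack or changes its
size by at most one. So after $j<B$ operations, each handle holds its whole stack
or at least $B-j$ items, and the round needs no I/O. After the round a handle has
at most $3B$ items. If it has more than $2B$, its $B$ bottom items go to a new
page.
\end{proof}

\section{Lists with Attrition}\label{sec:lists}

A \emph{list with attrition} is a decreasing sequence $L$ of points, each of which
may carry a pointer. It supports the following operations.
\begin{description}
\item[\normalfont\textsc{Prepend}$(p)$] replaces $L$ by $pL$. The point $p$ must
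  be higher than all points of $L$.
\item[\normalfont\textsc{Append}$(p)$] replaces $L$ by $\sky(Lp)$.
\item[\normalfont\textsc{Load}$(W)$] takes a stack $W$ that holds a decreasing
  sequence, highest point on top, and replaces $W$ by $\sky(LW)$. It does not
  change $L$.
\end{description}

We store $L$ in four stacks. The \emph{front} $F$ and the \emph{clean part} $C$
are decreasing sequences with their first point on top. The \emph{dirty part} $D$
and the \emph{new part} $N$ are arbitrary sequences with their last point on top.
We record the highest point of $D$ and of $N$, and call the former $e$. The top
and the highest point of an empty stack are taken to be $-\infty$. For the
analysis, let $s$ be the number of points of $C$ above $e$.

Two subroutines replace a decreasing stack $R$, highest point on top, by
$\sky(XR)$. Both work on a copy of $X$, and both proceed in \emph{moves}, each
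consisting of one pop and $\bigO(1)$ further stack operations.
\begin{description}
\item[\normalfont\textsc{Sweep}$(X,R)$,] for $X\in\{D,N\}$, pops all of $X$ and
  pushes a popped point on $R$ if it is higher than the current $\tp(R)$. This
  takes $|X|$ moves.
\item[\normalfont\textsc{Copy}$(X,R)$,] for $X\in\{F,C\}$, transfers points from
  $X$ to an empty temporary stack as long as $\tp(X)>\tp(R)$, and then transfers
  all of them to $R$. This takes two moves per point added to $R$.
\end{description}

Whenever $D$ is nonempty, a \emph{job} is in progress. It starts with an empty
stack $R$ and runs \textsc{Sweep}$(D,R)$ and then \textsc{Copy}$(C,R)$. Thus it
computes $R=\sky(CD)$ in exactly $|D|+2s$ moves. The job can be suspended after any
move. Its state, which consists of four stacks and a program counter, is stored as
part of the list. The invariants are as follows, and they hold when all stacks are
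empty.
\begin{enumerate}[{I}.1)]
\item $L=\sky(FCDN)$.
\item No point of $N$ is higher than $e$.
\item $|D|\le s+1$.
\item If $D$ is nonempty, the job has made exactly $3|N|$ moves and is unfinished.
\end{enumerate}
If $D$ is nonempty, I.3 and I.4 give $3|N|<|D|+2s\le3s+1$. If $D$ is empty, so is
$N$, by I.2. In either case
\begin{equation}\label{eq:N}
  |N|\le s .
\end{equation}

\subsection{Operations}

\paragraph{\textsc{Prepend}$(p)$} pushes $p$ on $F$.

\paragraph{\textsc{Append}$(p)$} has two cases.
\begin{enumerate}[1)]
\item If $p>e$, let $D$ consist of $p$ alone, empty $N$, and start a new job.
\item Otherwise push $p$ on $N$ and advance the job by three moves, or to its end
  if that comes sooner. If the job is now finished, set $C\gets R$ and $D\gets N$,
  empty $N$, and start a new job.
\end{enumerate}

\paragraph{\textsc{Load}$(W)$} first runs \textsc{Sweep}$(N,W)$ and then
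\textsc{Sweep}$(D,W)$, but only if $e>\tp(W)$. In any case it then runs
\textsc{Copy}$(C,W)$, followed by \textsc{Copy}$(F,W)$.

\begin{theorem}\label{thm:list}
A list with attrition can be kept in $\bigO(1)$ stacks and $\bigO(1)$ further
words, so that \textsc{Prepend} and \textsc{Append} take $\bigO(1)$ stack
operations, and a \textsc{Load} that adds $k$ points to $W$ takes $\bigO(1+k)$
stack operations. All bounds are worst case.
\end{theorem}
\begin{proof}
The costs of \textsc{Prepend} and \textsc{Append} are evident, so we check the
invariants. The highest point of $FCDN$ belongs to $L$. Hence \textsc{Prepend}
keeps $F$ decreasing and preserves I.1, and it does not affect I.2--I.4.

In case~1 of \textsc{Append}, the discarded points are all lower than $p$, by I.2.
So I.1 holds, and I.2--I.4 are immediate. In case~2 the invariants plainly persist
if the job does not finish. If it finishes, $CDN$ is replaced by $\sky(CD)\,N$,
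which preserves I.1, and I.2 and I.4 hold because $N$ is emptied. The new $D$ has
at most $s+1$ points by~\eqref{eq:N}. The $s$ points of the old $C$ above the old
$e$ all belong to the new $C$, and by I.2 the value of $e$ does not increase. So
$s$ does not decrease, and I.3 holds.

\textsc{Load} computes $\sky(FCDNW)=\sky(LW)$, since by I.2 the sweeps are skipped
only when they would add nothing. The two calls to \textsc{Copy} make at most $2k$
moves. If the sweeps are run, they leave $e$ on top of $W$, and so
\textsc{Copy}$(C,W)$ adds $s$ points. Then $k\ge s$, while the sweeps make
$|D|+|N|\le2s+1$ moves by I.3 and~\eqref{eq:N}.
\end{proof}

\section{Dynamic Planar Range Skyline Reporting}\label{sec:skyline}

Set $a=\lceil2B^\epsilon\rceil$ and $b=\lceil B^{1-\epsilon}\rceil$, so that
$b\le B$ and $ab\le6B$. We keep $P$ in an $(a,2a)$-tree $\T$ ordered by
$x$-coordinate, and write $h$ for its number of levels. For a node $v$, let $S(v)$
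be the skyline of the points in its subtree, listed from left to right.

\paragraph{Outlines}

Let $S$ be a decreasing sequence. Consider a subsequence $X$ that contains the
first point of $S$, if there is one, and in which some entries carry a \emph{link}
to a node of $\T$. Let $p$ be an entry of $X$ and let $q$ be the next entry, or
$-\infty$ if $p$ is the last. The \emph{gap} of $p$ consists of the points of $S$
strictly between $p$ and $q$. We call $X$ an \emph{outline} of $S$ if every entry
$p$ satisfies the following.
\begin{itemize}
\item If $p$ has no link, its gap is empty.
\item If $p$ links to $u$, then $p$ is the $b$-th point of $S(u)$, and its gap
  consists of the points of $S(u)$ strictly between $p$ and $q$.
\end{itemize}
If the first $j$ entries of an outline have no links, then they are the first $j$
points of $S$, and the remaining entries form an outline of the rest of $S$.

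Every decreasing sequence without links is an outline of itself. The \emph{head}
$H(u)$ of a node $u$ consists of the first $b$ points of $S(u)$, with the $b$-th
linked to $u$. If $|S(u)|<b$, the head is all of $S(u)$ and has no link. In both
cases $H(u)$ is an outline of $S(u)$.

\begin{lemma}\label{lem:compose}
If $X_1,\dots,X_m$ are outlines of $S_1,\dots,S_m$, then $\sky(X_1\cdots X_m)$ is
an outline of $\sky(S_1\cdots S_m)$.
\end{lemma}
\begin{proof}
By induction we may assume that $m=2$ and that $S_2$ is nonempty. Then $X_2$ and
$S_2$ begin with the same point $q$, and both $X_1$ and $S_1$ are cut down to their
parts above $q$. The two results begin with the same point. The only gap that can
change is that of the last surviving entry of $X_1$. This entry is now followed by
$q$, and its gap is cut down to the part above $q$, as the definition requires.
\end{proof}

\paragraph{The Structure}

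An internal node stores the heads of all its children, next to the child pointers
and search keys. In addition, every node $v$ stores the handles and other words of
a list with attrition $L(v)$. Since $ab\le6B$, all of this fits in $\bigO(1)$
blocks. The lists satisfy two invariants.
\begin{enumerate}[{I}.1)]
\setcounter{enumi}{4}
\item $L(v)$ is an outline of $S(v)$.
\item Every prefix of $L(v)$ with $r\ge1$ links has at least $(r+1)b$ entries.
\end{enumerate}
By I.6 there is no link among the first $b$ entries of $L(v)$. So $L(v)$ begins
with the points of $H(v)$, without the link.

To \emph{build} a node $v$, we compute in main memory an outline $G$ of $S(v)$
with $\bigO(B)$ entries. For a leaf, $G=S(v)$. For a node with children
$u_1,\dots,u_d$ we take $G=\sky(H(u_1)\cdots H(u_d))$, which is an outline by
Lemma~\ref{lem:compose}. What survives of a head is a prefix of it. Therefore
\begin{equation}\label{eq:whole}
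  \text{each link of $G$ is the last entry of a complete head of $b$ entries.}
\end{equation}
In particular the first $b-1$ entries of $G$ have no links, so $H(v)$ can be read
off $G$ and passed to the parent. The list $L(v)$ is obtained as follows.
\begin{enumerate}[1)]
\item If $G$ has no link, \textsc{Append} its entries to an empty list.
\item Otherwise let the first link of $G$ point to the child $u$, and write
  $G=A\,H(u)\,Z$. Take a copy of the handles and other words of $L(u)$.
  \textsc{Prepend} the entries of $A$ from last to first, and \textsc{Append} the
  entries of $Z$ from first to last.
\end{enumerate}

\begin{lemma}\label{lem:build}
Suppose that the children of $v$ satisfy I.5 and I.6, and that $v$ holds their
heads. Then building $v$ establishes I.5 and I.6 for $v$, takes $\bigO(1)$ I/Os,
creates $\bigO(1)$ pages, and leaves all other lists unchanged.
\end{lemma}
\begin{proof}
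We read $v$ and at most one child, and perform $\bigO(B)$ list operations. The
last three claims thus follow from Theorem~\ref{thm:list} and
Lemma~\ref{lem:stacks}. In case~1 we have $L(v)=G$, and the invariants are clear.

In case~2, the sequences $L(u)$ and $H(u)$ have the same highest point. So the
calls to \textsc{Prepend} are legal, and putting $L(u)$ in place of $H(u)$ does not
change which entries of the other heads survive. Hence
\[
  L(v)=\sky(A\,L(u)\,Z)=\sky(H(u_1)\cdots L(u)\cdots H(u_d)),
\]
and Lemma~\ref{lem:compose} gives I.5.

For I.6, write $L(v)=A\,L'\,Z$, where $L'$ is a prefix of $L(u)$. As $A$ has no
links, a prefix of $L(v)$ that ends within $AL'$ satisfies I.6 because $L(u)$ does.
If $L'$ has $r'$ links, then $|L'|\ge(r'+1)b$. For $r'\ge1$ this is I.6 for $u$.
For $r'=0$ it holds because all $b$ points of $H(u)$ lie above $Z$ and so belong to
$L'$. By~\eqref{eq:whole}, a prefix that extends into $Z$ gains at least $b$
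further entries for each further link.
\end{proof}

\paragraph{Updates}

We insert or delete the point in $\T$ and rebalance. When a child changes its
parent, its stored head moves with it. Then, from the bottom up, we build every
node that is new or whose subtree has changed. Each node keeps the addresses of the
$\bigO(1)$ pages that were created when it was built, and frees them when it is
built again or removed. The pages and links used by $L(v)$ all belong to $v$ or its
descendants. So a node with an unchanged subtree keeps a valid list.

\paragraph{Queries}

The answer to a query $[x_\ell,x_r]\times[y_b,+\infty)$ is the part with
$y\ge y_b$ of the skyline of the points in the $x$-range. We use one stack $W$.
Initially it holds only a \emph{sentinel}, a dummy point without a link that is
lower than the points with $y\ge y_b$ and higher than all others.
\begin{enumerate}[1)]
\item The search paths for $x_\ell$ and $x_r$ divide the points in the $x$-range
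  into consecutive pieces. These are the parts of at most two leaves that lie in
  the range, and the subtrees that hang between the two paths. Let $X$ be the
  skyline of a piece of the first kind, or the head of the root of a piece of the
  second kind. For each piece, from right to left, replace $W$ by $\sky(XW)$.
\item Pop an entry $p$ from $W$, and stop if it is the sentinel. Otherwise report
  $p$. If $p$ links to a node $u$, call \textsc{Load}$(W)$ on $L(u)$, and then pop
  and discard $b$ entries. Repeat step~2.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every $0\le\epsilon\le1$ there is a deterministic data structure that stores
$n$ planar points in $\bigO(n/B)$ blocks, performs an insertion or a deletion in
$\bigO(\log_{2B^\epsilon}(n/B))$ worst case I/Os, and reports the $t$ skyline
points of a range $[x_\ell,x_r]\times[y_b,+\infty)$, from left to right, in
$\bigO(\log_{2B^\epsilon}(n/B)+t/B^{1-\epsilon})$ worst case I/Os. Given the points
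in $x$-order, it can be constructed in $\bigO(n/B)$ I/Os.
\end{theorem}
\begin{proof}
The tree has $\bigO(n/B)$ nodes and $h=\bigO(\log_{2B^\epsilon}(n/B))$ levels. By
Lemma~\ref{lem:build}, a node occupies $\bigO(1)$ blocks together with its pages
and is built in $\bigO(1)$ I/Os. An update builds $\bigO(h)$ nodes, and the
construction builds each node once. It remains to analyze queries.

\emph{Correctness.} Let $U$ be the unreported part of the answer, followed by the
sentinel. We claim that $W$ is an outline of $U$ before each execution of step~2.
This implies that the answer is reported in order. After step~1 the claim holds by
Lemma~\ref{lem:compose}.

Suppose that step~2 reports $p$, and write $U=p\,\Gamma\,U'$, where $\Gamma$ is the
gap of $p$. After the pop, $W$ is an outline of $U'$, and both begin with a point
$q<p$. If $p$ has no link, then $\Gamma$ is empty and we are done. If $p$ links to
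$u$, then the points of $S(u)$ above $q$ are the $b$ points of $H(u)$, which end
with $p$, followed by $\Gamma$. By I.5 and Lemma~\ref{lem:compose}, \textsc{Load}
therefore makes $W$ an outline of $H(u)\,\Gamma\,U'$. Its first $b$ entries are the
first $b$ entries of $L(u)$, which have no links. Discarding them leaves an outline
of $\Gamma\,U'$, as claimed.

\emph{Cost.} Step~1 is a right-to-left traversal of the two search paths. All the
sequences $X$ are obtained from the $\bigO(h)$ nodes on these paths, and each node
supplies $\bigO(B)$ entries. By Lemma~\ref{lem:stacks} this takes $\bigO(h)$ I/Os.

Suppose that step~1 pushes $k_0$ entries, of which $r_0$ have links. Each link
arrives with a complete head, so $r_0\le k_0/b$. Suppose that the $j$-th
\textsc{Load} adds $b+k_j$ entries to $W$, of which $r_j$ have links. These entries
form a prefix of a list $L(u)$, so I.6 gives $r_j\le k_j/b$. Apart from the $b$
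entries discarded after each \textsc{Load}, every entry added to $W$ is reported
exactly once. Hence $\sum_{j\ge0}k_j=t$, and the number of calls to \textsc{Load}
is
\[
  \sum_{j\ge0}r_j\;\le\;t/b .
\]
By Theorem~\ref{thm:list}, step~2 performs
$\bigO\bigl(1+t+\sum_{j\ge1}(b+k_j)\bigr)=\bigO(1+t)$ stack operations in total. It
is interrupted at most $t/b$ times to read the handles of a list, at $\bigO(1)$
I/Os each. Applying Lemma~\ref{lem:stacks} between the interruptions gives
$\bigO(1+t/b+t/B)=\bigO(1+t/B^{1-\epsilon})$ I/Os. The query does not modify the
structure, and the pages that it creates are freed when it ends.
\end{proof}

Since $n/B\le n/B^{1-\epsilon}\le n$, Theorem~\ref{thm:main}
implies~\cite[Theorem~4.1]{KTT12} for the whole range of $\epsilon$.

\begin{remark}
For constant $B$, the algorithms use only pointers, counters and comparisons of
coordinates, and do constant work per I/O. They therefore also give the pointer
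machine bounds of~\cite{BT11} for 3-sided queries, without a general persistence
transformation.
\end{remark}

\section{Conclusion}\label{sec:concl}

The known worst case bounds for dynamic 3-sided range skyline reporting in external
memory follow from a B-tree in which each node adds $\bigO(B)$ points to the stacks
of one child. The trade-off comes from a single requirement, namely that the $a$
heads of $b$ points stored in a node fit in $\bigO(1)$ blocks. Our argument does
not remove this requirement. In particular, it does not settle the question, raised
in~\cite{KTT12}, of whether reporting in $\bigO(t/B)$ I/Os is compatible with
updates in $\bigO(\log_B n)$ I/Os.

\end{document}
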